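\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\M{\mathcal{M}}
\newcommand\K{\mathcal{K}}
\newcommand\B{\mathcal{B}}
\newcommand\G{\mathcal{G}}
\newcommand\D{\mathcal{D}}
\newcommand\PP{\mathbb{P}}
\newcommand\e{\mathsf{e}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\curl{curl}

\begin{document}

\title[Generic and stable blowup for modified fluid equations]{Generic and stable finite time blowup for Lagrangian modifications of the Euler and Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

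\begin{abstract}
Tao's generalised Euler equations on $\R^3$ are
$$\partial_t\omega+(u\cdot\nabla)\omega=(\omega\cdot\nabla)u,\qquad u=\curl A\omega,$$
where $A$ is an operator of order $-2$ that takes the place of $(-\Delta)^{-1}$. We construct a self-adjoint positive definite $A$, with energy arbitrarily close to the kinetic energy, for which every smooth initial vorticity outside a subspace of codimension two blows up in finite time. In particular the blowup is stable under all small smooth perturbations, with no symmetry assumed. We also construct such operators for which the unforced viscous equations blow up from an open set of data. The viscous term can be the Laplacian, or a nearby conjugate of the Laplacian for which the energy inequality holds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The generalised equations}

We work on $\R^3$ and identify closed $2$-forms with divergence-free vector fields. We write $\Delta=\sum_i\partial_i^2$ (the sign is opposite to that of \cite{tao}), $\Gamma=1/(4\pi|x|)$, $\PP$ for the Leray projection, and $\ip{\cdot}{\cdot}$ for the bilinear $L^2$ pairing.

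Given a \emph{vector potential operator} $A$, the \emph{generalised Euler equations} of \cite{tao} are
\begin{equation}\label{euler}
\partial_t\omega+(u\cdot\nabla)\omega=(\omega\cdot\nabla)u,\qquad u=\curl A\omega .
\end{equation}
The true Euler equations are the case $A=(-\Delta)^{-1}$. The \emph{covelocity} is $v=\curl(-\Delta)^{-1}\omega$, and we write $u=\M v$, so that $\M=\curl A\curl$. Circulation and helicity are conserved for every $A$. If $A$ is self-adjoint then so is the energy $\mathcal E=\frac12\ip{\omega}{A\omega}=\frac12\ip{v}{\M v}$. If $A$ is also positive, \eqref{euler} is formally a geodesic flow on the group of volume-preserving diffeomorphisms.

\begin{definition}\label{reasonable}
Following \cite{tao}, $A$ is \emph{$n$-reasonable} if $\|\nabla^2A\omega\|_{H^k}\lesssim\|\omega\|_{H^k}$ for $0\le k\le n$, and its kernel is smooth off the diagonal and obeys
$$|\nabla_x^i\nabla_y^jA(x,y)|\lesssim|x-y|^{-1-i-j}\qquad(0\le i,j\le n,\ i+j\geq1).$$
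We call $A$ \emph{$\eps$-close} if it is formally self-adjoint and
$$(1-\eps)\|\omega\|_{\dot H^{-1}}^2\le\ip{\omega}{A\omega}\le(1+\eps)\|\omega\|_{\dot H^{-1}}^2$$
for divergence-free $\omega$.
\end{definition}

For $11$-reasonable $A$, it is shown in \cite{tao} that \eqref{euler} is locally well posed for $\omega\in H^{10}$, and that $\int\|\omega\|_{L^\infty}\,dt$ diverges if the lifespan is finite. We shall also study the unforced \emph{generalised Navier--Stokes equations}
\begin{equation}\label{ns}
\partial_tv=\PP(u\times\omega)+\nu\D v,\qquad \omega=\curl v,\quad u=\M v,\quad\operatorname{div}v=0.
\end{equation}
When $\D=\Delta$, this is \eqref{euler} with $\nu\Delta\omega$ added to the right-hand side.

\subsection{Finite time blowup}

The closest earlier results are the following.
\begin{itemize}
\item Tao \cite{tao} sought a blowup for \eqref{euler} with $A$ self-adjoint and positive, with localised data, and with stability under perturbation of the data. He obtained stability for a non-self-adjoint $A$, and an $\eps$-close $A$ for data with a continuous symmetry. He left open the combination of these properties, as well as the viscous case.
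\item For the true Euler equations, stable blowup is known within symmetry classes, for $C^{1,\alpha}$ velocities \cite{elgindi,egm} and for smooth data in a domain with boundary \cite{chenhou}. Blowup from smooth data without boundary was obtained in 2026 by OpenAI \cite{oai-euler} on $\R^3$, and by Alp\"oge, Buckmaster and Coiculescu \cite{abc} on the torus. These two theorems supersede the mere existence of a singular solution of \eqref{euler} with $A$ $\eps$-close. They do not assert stability; see the exposition \cite{zheng}.
\item For the true Navier--Stokes equations, blowup with a smooth force was obtained by OpenAI \cite{oai-ns}; see also Lei and Ren \cite{leiren}. According to \cite[\S1.3]{leiren}, Alp\"oge and Buckmaster have announced an unforced, discretely self-similar blowup; we have not seen that work. The averaged Navier--Stokes equation of \cite{tao-avg} blows up without force, but it does not transport vorticity.
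\end{itemize}
We know of no earlier result giving an open set of smooth singular data on $\R^3$, for \eqref{euler} or \eqref{ns}, with any self-adjoint positive reasonable $A$, the true one included. In the inviscid case we obtain an open and dense set.

\begin{theorem}[Generic inviscid blowup]\label{first}
Let $\eps>0$. There is an $\eps$-close operator $A$, which is $n$-reasonable for every $n$, with the following property. Let $\omega_0\in H^{10}$ be divergence-free, and suppose that $\omega_0(0)$ is non-zero and makes an angle $\theta\in[0,\pi)$ with $\e_3$. Then the solution of \eqref{euler} with data $\omega_0$ has lifespan at most
$$\frac{\theta}{|\omega_0(0)|\sin\theta},$$
where $\theta/\sin\theta=1$ for $\theta=0$. In particular, blowup occurs for all data outside the codimension two subspace $\{\omega_0(0)\in\R\e_3\}$. The operator $\M$ commutes with dilations and with rotations about the $x_3$ axis.
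\end{theorem}

The singular data thus contain an open dense set, both in $H^{10}$ and in $C_c^\infty$. The proof, in Section \ref{inviscid-sec}, is short. A point has zero capacity, so a perturbation of small $L^2$ norm can prescribe $u(0)$ and $\nabla u(0)$. We prescribe them so that $\omega(t,0)$ obeys an exact Riccati equation, reminiscent of the model of Constantin, Lax and Majda \cite{clm}.

With viscosity small data are global, so density cannot be expected. Stability survives.

\begin{theorem}[Stable viscous blowup]\label{second}
Let $\eps>0$. In each of the two cases below there are a $100$-reasonable $\eps$-close operator $A$, a divergence-free $v_*\in C_c^\infty$, and $r_*>0$ with the following property. For every $\nu>0$ and every divergence-free $v_0$ with $\|v_0/\nu-v_*\|_{H^{10}}<r_*$, the solution of \eqref{ns} with data $v_0$ becomes unbounded in $H^1$ by time $1/\nu$.
\begin{itemize}
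\item[(i)] $\D=\Delta$.
\item[(ii)] $\D=S^{-1}\Delta S$, for an operator $S$ that is invertible on $H^s$ for $0\le s\le100$. Moreover $\|\D v-\Delta v\|_{L^2}\le\eps\|\Delta v\|_{L^2}$, and every $H^{10}$ solution of \eqref{ns} obeys the energy inequality $\frac{d}{dt}\mathcal E\le-(1-\eps)\nu\|\nabla v\|_{L^2}^2$.
\end{itemize}
\end{theorem}

We prove this in Sections \ref{dynamo-sec} and \ref{viscous-sec}. As in \cite{tao}, the vorticity at each scale drives a velocity field at a smaller scale. It was observed there that viscous blowup seems to require growth of circulation. We obtain that growth from a chain of kinematic dynamos, each switched on by its predecessor. The dynamo combines two classical ideas: the $\alpha$-effect (see \cite{roberts}, and \cite{csv} for recent rigorous work), and Herzenberg's use of two separated active regions \cite{herz}.

\begin{remark}
The theorems fall short of what one would most like in two ways. First, our operators are not translation invariant, and their constants in Definition \ref{reasonable} grow as $\eps\to0$. So nothing follows about stability for the true equations. Second, we do not obtain $\D=\Delta$ and the energy inequality together: no energy inequality is claimed in case (i).
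\end{remark}

\section{Small perturbations of the Biot--Savart law}

A \emph{profile} is a field $\curl\Phi$, where the potential $\Phi$ is Schwartz and has vanishing moments up to order $300$. Write $f_{(r)}(x)=r^{-3/2}f(x/r)$.

\begin{lemma}\label{ops}
Let $f=\curl\Phi$ and $g=\curl\Psi$ be profiles and let $L>0$. Let $dm$ be either $dr/r$, or counting measure on a subset of $\{N^{-j}:j\in\mathbb Z\}$ with $N\ge2$. Then
$$Tv=\int\ip{v}{g_{(r)}}f_{(r/L)}\,dm(r)$$
converges in $\dot H^s$ for $v\in\dot H^s$ and $|s|\le110$, and $\|T\|_{\dot H^s\to\dot H^s}\lesssim_{\Phi,\Psi}L^s$. Also $T=\curl A_1\curl$ with $A_1$ $100$-reasonable. If all moments of $\Phi,\Psi$ vanish, then $A_1$ is $n$-reasonable for every $n$.
\end{lemma}

\begin{proof}
By Plancherel and Cauchy--Schwarz, $|\ip v{\Phi_{(r)}}|^2\lesssim\int|\hat v(\xi)|^2|\hat\Phi(r\xi)|\,d\xi$. Since $\hat\Phi$ vanishes to high order at the origin,
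$$\int r^{-2s}|\ip v{\Phi_{(r)}}|^2\,dm(r)\lesssim\|v\|_{\dot H^s}^2 .$$
The same holds for $\Psi,f,g$, and the claims about $T$ follow by duality. The operator
$$A_1\omega=L^{-1}\int r^2\ip\omega{\Psi_{(r)}}\Phi_{(r/L)}\,dm(r)$$
maps $\dot H^s$ to $\dot H^{s+2}$ for the same reason. The derivatives of order $i$ of its kernel are bounded by
$$C_{L,i}\int r^{-1-i}\Big(1+\frac{|x|+|y|}{r}\Big)^{-2-i}dm(r)\lesssim_{L,i}|x-y|^{-1-i}.\qedhere$$
\end{proof}

Consequently, if $\M-I$ is a finite sum of such operators, is symmetric, and has $L^2$ operator norm at most $\eps$, then $\M$ comes from a $100$-reasonable $\eps$-close $A$.

\section{A generic inviscid blowup}\label{inviscid-sec}

We now prove Theorem \ref{first}. Fix a Schwartz function $\psi$ supported in $[1,\infty)$ with $\int\psi=1$ and $\int s^n\psi(s)\,ds=0$ for all $n\ge1$. A continuous rapidly decreasing example is given in \cite[Ch.~VI, \S3.2]{stein}, and multiplicative convolution with a bump function makes it smooth. Put $\chi(x)=\int_{|x|}^\infty\psi$. Then $\chi=1$ near the origin, and all moments of $\chi$ and of $\psi(|x|)$ on $\R^3$ vanish.

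Let $\omega\in H^{10}$, so that $v\in\dot H^1\cap\dot H^{11}\subset L^6\cap C^1_b$. With $(\nabla v)_{ik}=\partial_kv_i$, define a vector and a trace-free matrix by
$$\alpha_r=\frac1{4\pi r}\int(-\Delta v)\,\psi(|x|/r)\,dx,\qquad B_r=\frac1{4\pi r}\int(-\Delta\nabla v)\,\psi(|x|/r)\,dx .$$
We have
$$\int_0^R\frac{\psi(|x|/r)}{4\pi r}\frac{dr}r=\Gamma(x)\chi(x/R).$$
Applying $-\Delta$ to the right-hand side gives $\delta_0+R^{-3}\phi(x/R)$ with $\phi$ Schwartz. Letting $R\to\infty$, we obtain
\begin{equation}\label{reproduce}
\int_0^\infty\alpha_r\frac{dr}r=v(0),\qquad\int_0^\infty B_r\frac{dr}r=\nabla v(0).
\end{equation}
Since $-\Delta v=\curl\curl v$, the components of $r^{3/2}\alpha_r$ and $r^{5/2}B_r$ have the form $\ip v{g_{(r)}}$. Here each $g$ is a profile that vanishes on the unit ball.

For $w\in\R^3$ define the matrix
$$\Sigma(w)=\e_3w^{T}+\tfrac12w\e_3^{T}-\tfrac12w_3I .$$
It is linear in $w$, it is trace-free, and $\Sigma(w)w=|w|^2\e_3$. Let $B_r'=\Sigma(w_r)-B_r$, where $w_r$ is the curl of the linear field $B_rx$. For large $L$ set
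$$Tv=\int_0^\infty\curl\Big[\chi(Lx/r)\Big(-\tfrac12\alpha_r\times x-\tfrac13x\times B_r'x\Big)\Big]\frac{dr}r,\qquad\M=I+T+T^* .$$
Expanding in bases, $T$ is a finite sum of operators from Lemma \ref{ops}, with profiles independent of $L$ and coefficients $L^{-3/2}$ or $L^{-5/2}$. So the corresponding $A$ is $n$-reasonable for all $n$, and is $\eps$-close when $L$ is large. The symmetries of $\M$ are visible from the formula.

By Lemma \ref{ops}, the integrals defining $Tv$ and $T^*v$ converge in $\dot H^1\cap\dot H^{11}$, hence in $C^1_b$. Near the origin the integrand of $Tv$ equals $-\alpha_r+B_r'x$. The integrand of $T^*v$ is a combination of the fields $g_{(r)}$, so it vanishes near the origin. Thus \eqref{reproduce} shows that $u=\M v$ satisfies
$$u(0)=0,\qquad\nabla u(0)=\Sigma(\omega(0))$$
for \emph{every} divergence-free $\omega\in H^{10}$.

Now let $\omega\in C_tH^{10}$ solve \eqref{euler}, and put $w(t)=\omega(t,0)$. Evaluating the equation at the origin gives
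$$w'=|w|^2\e_3 .$$
So $w_1,w_2$ are constant, and $w_3'=w_3^2+\rho^2$ with $\rho=|w(0)|\sin\theta$. If $\rho>0$ then $w_3=\rho\cot(\theta-\rho t)$, which is infinite at $t=\theta/\rho$. If $\theta=0$ then $w_3$ is infinite at $t=1/|w(0)|$. This proves Theorem \ref{first}. \qed

\section{A linear dynamo}\label{dynamo-sec}

Let $\Omega=\{1/2\le|x|\le2\}$ and $X=C(\Omega;\R^3)$, complexified when necessary. From now on, the potential of a profile is required to lie in $C_c^\infty(\R^3\setminus\{0\})$, and statements about supports refer to the potential.

For a profile $a$ supported in the interior of $\Omega$, define operators on $X$ by
$$k(t)f=\curl e^{t\Delta}(a\times f)|_\Omega,\qquad k_1(t)=\int_t^\infty k(s)\,ds .$$
The formula for the heat kernel gives $\|k(t)\|\lesssim t^{-1/2}(1+t)^{-2}$, so both $k$ and $k_1$ are integrable. Hats denote Laplace transforms, and always $\operatorname{Re}p\ge0$.

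\begin{proposition}\label{dynamo}
There are such a profile $a$ and smooth real fields
$$\varphi=\curl v_\varphi,\quad v_\varphi=\PP\,\Gamma*(a\times\varphi),\qquad h=\curl\beta,\quad\beta=\Gamma*(h\times a),$$
such that the following hold with $\ell(f)=\ip{a\times f}h$.
\begin{itemize}
\item[(i)] For $0\le\mu\le1$, the operator $I-\mu\hat k(p)$ is invertible unless $(\mu,p)=(1,0)$. In that case its kernel is spanned by $\varphi$, and $\ell\hat k(0)=\ell$.
\item[(ii)] $\ell(\varphi)>0$, $\ell(\hat k_1(0)\varphi)=1$, and $\ell(\varphi(0))>0$, where $\varphi(0)$ is viewed as a constant field.
\end{itemize}
\end{proposition}

\begin{proof}
Take non-zero bump functions $\rho_1,\rho_2\ge0$ supported within distance $1/4$ of $\e_3$ and $-\e_3$ respectively. Let $w_1=(0,\cos x_1,\sin x_1)$ and $w_2=(\sin x_2,0,\cos x_2)$. Then $\curl w_i=-w_i$ and $w_i\times\partial_iw_i=\e_i$. For large $\lambda$ put
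$$a=-\lambda^{\frac12-303}\curl(-\Delta)^{151}\sum_{i=1,2}\rho_i(x)w_i(\lambda x).$$
This is $\lambda^{1/2}\sum_i\rho_iw_i(\lambda x)$, up to corrections to the amplitudes of $e^{\pm i\lambda x_i}$ that have relative size $O(1/\lambda)$ in every $C^n$.

\emph{Step 1: homogenisation.} Let $G_p$ be $\curl(p-\Delta)^{-1}$ with its kernel smoothly cut off outside $|x|\le10$. This operator is symmetric. Its symbol is $O((1+|\xi|+|p|^{1/2})^{-1})$, and equals $i\xi\times/(p+|\xi|^2)+O(|\xi|^{-10})$ for $|\xi|\geq1$. The derivative $\partial_pG_p$ has kernel $xe^{-\sqrt p|x|}/(8\pi|x|)$ times the cutoff. It is therefore continuous in $p$ as a map $L^2\to H^1$, with symbol $O((1+|\xi|)^{-2})$ for bounded $p$.

Define $\K F=a\times G_pF$ on $L^2(\R^3)$. Solutions of $F=\mu\K F$ are smooth, and correspond to solutions of $f=\mu\hat k(p)f$ through $F=\mu a\times f$. As $\hat k(p)$ is compact, it suffices to study $\K$.

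Let $\Pi$ be the Fourier projection to $|\xi|\le\lambda/10$, and let $\Pi'=I-\Pi$. Then
$$\|\K\|\lesssim\lambda^{1/2}(1+|p|)^{-1/2},\qquad\|\K\Pi'\|\lesssim\lambda^{-1/2},\qquad\|\Pi\K\Pi\|\lesssim\lambda^{-10}.$$
For bounded $\mu$ we may thus eliminate $\Pi'F$. This reduces $I-\mu\K$ to its Schur complement $I-\mathcal Q$, where
$$\mathcal Q=\mu\Pi\K\Pi+\mu^2\Pi\K\Pi'(I-\mu\Pi'\K\Pi')^{-1}\Pi'\K\Pi=\mu^2\Pi\K\Pi'\K\Pi+O(\lambda^{-1/2}).$$
In particular $\|\mathcal Q\|<1$ for large $|p|$, uniformly in large $\lambda$. For bounded $p$, expanding the symbol about $\pm\lambda\e_i$ gives
$$G_p\Pi'(a\times B)=\lambda^{-1/2}\sum_i\rho_iB_i\,(\partial_iw_i)(\lambda x)+O_{L^2}(\lambda^{-3/2}\|B\|_{H^1}).$$
We take $B=G_p\Pi F$ and form the cross product with $a$. This yields
$$\mathcal Q\to\mu^2\alpha G_p\quad\text{as }\lambda\to\infty,\qquad\alpha=\operatorname{diag}(\rho_1^2,\rho_2^2,0),$$
in operator norm, locally uniformly in $(\mu,p)$. The same computation gives convergence of the first derivatives in $\mu$ and $p$.

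\emph{Step 2: the limit.} The non-zero spectrum of $\alpha G_p$ is that of $H_p=\alpha^{1/2}G_p\alpha^{1/2}$. This acts on pairs $(g_1,g_2)$ of functions on $\{\rho_1>0\}$ and $\{\rho_2>0\}$. Its diagonal blocks vanish, because $\e_i\cdot\curl(f\e_i)=0$. Its off-diagonal blocks are given by the kernel
$$\rho_1(x)\rho_2(y)\int_0^\infty e^{-pt}\,\frac{x_3-y_3}{2t}\,\frac{e^{-|x-y|^2/4t}}{(4\pi t)^{3/2}}\,dt$$
and its transpose. Here $x_3>y_3$, so this is the Laplace transform of a positive function.

By the Perron--Frobenius theorem, $\mu_0^{-2}:=\|H_0\|$ is a simple eigenvalue of the compact symmetric operator $H_0$, with a positive eigenfunction $g$. Positivity also gives $\|H_p\|<\|H_0\|$ for $p\ne0$, and $\ip g{\partial_pH_p\,g}<0$ at $p=0$. The right and left eigenvectors of $\alpha G_0$ are $F_\infty=\alpha^{1/2}g$ and $h_\infty=G_0F_\infty$.

\emph{Step 3: perturbation.} Near $(\mu_0,0)$, the operator $\mathcal Q$ has a single eigenvalue close to $1$. It is simple, is real for real $p$, and converges in $C^1$ as $\lambda\to\infty$. At $(\mu_0,0)$ the limit has positive $\mu$-derivative and negative $p$-derivative. So the eigenvalue equals $1$ at a point $(\mu_\lambda,0)$ with $\mu_\lambda\to\mu_0$. It equals $1$ at no other point of a small fixed neighbourhood with $\mu\le\mu_\lambda$ and $\operatorname{Re}p\geq0$. Outside this neighbourhood, $I-\mathcal Q$ is invertible for $0\le\mu\le\mu_\lambda$ by norm convergence.

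Let $F,h$ be right and left null vectors of $I-\mu_\lambda\K$ at $p=0$, with $\Pi F\to F_\infty$ and $\Pi h\to h_\infty$. Then $\Pi'F=O(\lambda^{1/2})$ and $\Pi'h=O(\lambda^{-1/2})$. Replace $a$ by $\mu_\lambda a$, put $\varphi=\curl\Gamma*F$, and redefine $h$ outside $\Omega$ to be $\curl\Gamma*(h\times a)$. This gives (i).

For $\partial=\partial_\mu$ or $\partial_p$ we have the Schur complement identity $\ip h{\partial(\mu\K)F}=\ip{\Pi h}{\partial\mathcal Q\,\Pi F}$. Since $\hat k_1(0)=-\partial_p\hat k(0)$, it follows that
$$\ell(\varphi)\to2\mu_0^{-2}\|g\|^2>0,\qquad\ell(\hat k_1(0)\varphi)\to-\ip g{\partial_pH_p\,g}|_{p=0}>0 .$$

A constant field $W$ equals $G_0F'$ on $\Omega$ for some $F'\in C_c^\infty$: take the curl of a divergence-free extension of $W$ supported in $|x|\le3$. Hence
$$\ell(W)=\ip{F'}h\to\ip{F'}{h_\infty}=\ip W{F_\infty}=\sum_{i=1,2}W_i\int\rho_ig_i .$$
Also $\varphi(0)$ is the pairing of $F$ with a fixed test function, so it tends to $(\curl\Gamma*F_\infty)(0)$. The first two components of this vector are $-\partial_3\Gamma*(\rho_2g_2)(0)$ and $\partial_3\Gamma*(\rho_1g_1)(0)$, and both are positive. So $\ell(\varphi(0))>0$ for large $\lambda$. Multiplying $h$ by a positive constant gives (ii).
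\end{proof}

We shall use the operator-valued Paley--Wiener theorem \cite[Theorem 0.7]{pruss}. It states that if $k\in L^1(\R_+;\mathcal L(X))$ and $I-\hat k(p)$ is invertible for all $\operatorname{Re}p\ge0$, then $\delta_0-k$ has a convolution inverse $\delta_0+r$ with $r\in L^1(\R_+;\mathcal L(X))$. Put $\eta_0=\frac14\min(1,\|k\|_{L^1}^{-1})$.

\begin{lemma}\label{volterra}
Let $f,g$ be continuous $X$-valued functions on $[0,t]$, extended by zero to negative times. Suppose that $f=k*(\mu f)+g$ for a $C^1$ function $\mu$.
\begin{itemize}
\item[(a)] For each $\eta>0$ there is $C_\eta$ such that, if $-\eta_0\le\mu\le1-\eta$ and $|\mu'|\le1/C_\eta$, then $\sup\|f\|\le C_\eta\sup\|g\|$.
\item[(b)] Put $y=\ell(k_1*(\mu f))$ and $\gamma=g+(\mu-1)f$. Then
$$y'=\ell(\gamma),\qquad\mu f=(\delta_0+r)*(y\varphi+\gamma),$$
where $r\in L^1$ depends only on $k$ and satisfies $\int r(s)\varphi\,ds=0$.
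\end{itemize}
\end{lemma}

\begin{proof}
(a) For constant $\mu\in[-\eta_0,1-\eta]$ the Paley--Wiener theorem applies to $\mu k$. The inverses depend continuously on $\mu$ in $L^1$, so they are uniformly integrable. Fix $t_1\le t$ and write
$$f=\mu(t_1)k*f+k*((\mu-\mu(t_1))f)+g .$$
Now invert, and evaluate at $t_1$. Since $|\mu(s)-\mu(t_1)|\le\min(2,|s-t_1|/C_\eta)$, the middle term contributes at most $\frac12\sup\|f\|$ when $C_\eta$ is large.

(b) We have $\mu f=k*(\mu f)+\gamma$. As $k_1'=-k$ and $\ell k_1(0)=\ell$, this gives $y'=\ell(\gamma)$. It also gives $\mu f=\tilde k*(\mu f)+y\varphi+\gamma$, where $\tilde k=k-\varphi\,\ell k_1$.

Suppose that $f_0\in X$ is fixed by $\hat{\tilde k}(p)$. Applying $\ell$ and using $\ell(I-\hat k(p))=p\,\ell\hat k_1(p)$, we get $(p+\ell(\varphi))\,\ell(\hat k_1(p)f_0)=0$. Hence $\ell(\hat k_1(p)f_0)=0$ and $f_0=\hat k(p)f_0$, so $f_0=0$ by Proposition \ref{dynamo}. By compactness, the Paley--Wiener theorem applies to $\tilde k$. Finally $\hat{\tilde k}(0)\varphi=0$, so $\hat r(0)\varphi=0$.
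\end{proof}

\section{A stable viscous blowup}\label{viscous-sec}

\subsection{Formal calculations}

This subsection is only motivation. We place a copy of $a$ at each scale $N^{-j}$, with an amplitude $\mu_j$ that is read off from the vorticity at scale $N^{-j+1}$. Let $y_j$ be the amplitude of the mode $\varphi$ at scale $N^{-j}$. In units adapted to that scale, we expect
$$y_j'\approx c(\mu_j-1)y_j+qy_j^2+c'N^{-2}y_{j-1},\qquad\mu_j\approx y_{j-1}/\delta,$$
with $c,q,c'>0$. The last term seeds $y_j$ with the correct sign. Once $\mu_j$ reaches $1$, the quadratic term would make $y_j$ infinite before $\mu_j$ could change appreciably. So a smooth solution must keep $\mu_j\le1+o(1)$ for all $j$. But the data force $\mu_1$ up to $2$.

The first term is the interaction in the Obukhov shell model. The viscous version of that model needs a force in order to blow up; see \cite{palasek} and the result of Looi described there. The other two terms supply what is missing.

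\subsection{Construction of the operator}

By rescaling we take $\nu=1$. Let $\kappa=0$ in case (i) of Theorem \ref{second}, and $\kappa=1$ in case (ii).

Choose a profile $\psi$ supported in $\Omega$ with $\ip{v_\varphi}\psi\ne0$ and $\ip{\psi\times\varphi}h\ne0$. This is possible because neither functional vanishes identically. The second is non-zero at $\psi=a$. If the first vanished, then $\Delta^{151}\varphi$ would vanish in $\Omega$, hence everywhere, which is impossible as $\varphi$ decays. Choose $\tau>0$, small depending on $\eps$ and $\psi$, such that
\begin{equation}\label{q}
q:=\ip{v_\varphi\times\varphi}h+\tau\ip{v_\varphi}\psi\ip{\psi\times\varphi}h\ne0 .
\end{equation}
Replacing $(\varphi,h)$ by $(-\varphi,-h)$ preserves Proposition \ref{dynamo} and changes the sign of $q$. So we may assume $q>0$.

Take a non-zero profile $b_*$ supported in $\Omega$. Since $b_*$ and $\Delta b_*$ are linearly independent, there is a divergence-free $z_*\in C_c^\infty$ with $\curl z_*(0)=\varphi(0)$ and $\ip{z_*}{b_*}=0<\ip{z_*}{\Delta b_*}$. Choosing $T_*\le1$ small and then multiplying $b_*$ by a large constant, we arrange that
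\begin{equation}\label{start}
\ip{e^{t\Delta}z_*}{\Delta b_*}\ge3/T_*,\qquad\ell\big((e^{t\Delta}\curl z_*)(0)\big)\ge\tfrac12\ell(\varphi(0))\qquad(0\le t\le T_*).
\end{equation}

We next choose parameters
$$C_1\ll1/\vartheta\ll1/\eta\ll1/\delta\ll R\ll N,$$
each sufficiently large in terms of all earlier choices. Implied constants may depend on $C_1$ and the preceding objects. Constants $C_\eta$ may also depend on $\eta$, and constants $C_*$ on every parameter except $N$. A term $o(1)$ tends to zero as $N\to\infty$. All of these are uniform in the solution, the time, and the index $j$ below.

Let $\Omega'=\{1/R\le|x|\le R\}$. Cut $\beta$ off smoothly to $\Omega'$, leaving it unchanged on $2/R\le|x|\le R/2$. Then correct its moments by adding bumps of size $O(1/R)$ adapted to the shell $R/2\le|x|\le R$. This gives a profile $\tilde b=\curl\beta_R$ that equals $h$ between the two shells, and
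\begin{equation}\label{btilde}
\begin{gathered}
|\Delta\beta_R+h\times a|\lesssim R^2\mathbf 1_{|x|\le2/R}+R^{-3}\mathbf 1_{R/2\le|x|\le R},\\
|\tilde b|\lesssim R\mathbf 1_{|x|\le2/R}+(1+|x|)^{-2}.
\end{gathered}
\end{equation}
Put $b=\tilde b-\kappa\tau(1+\tau\|\psi\|_{L^2}^2)^{-1}\ip{\tilde b}\psi\psi$.

For $j\ge1$ write $a_j(x)=N^ja(N^jx)$, and define $\psi_j,b_j,\tilde b_j$ similarly. For $j=0$ we adopt the convention that $b$ and $\tilde b$ both mean $b_*$, and that $a$ and $\psi$ mean $0$. Set
$$Kv=\tau\sum_{j\ge1}N^j\ip v{\psi_j}\psi_j,\qquad Tv=\delta^{-1}\sum_{j\ge0}N^j\ip v{a_{j+1}}b_j,\qquad S=I+\kappa T,$$
$$\M=\begin{cases}I+K+T+T^*&(\kappa=0),\\ S^*(I+K)S&(\kappa=1),\end{cases}\qquad\D=S^{-1}\Delta S .$$

By Lemma \ref{ops}, $K$ has norm $O_\psi(\tau)$ on $L^2$ and $\dot H^1$, while $T$ has norm at most $C_*N^{-1/2-s}$ on $\dot H^s$. The annuli $N^{-j}\Omega'$ are disjoint, so the products occurring in $\M$ are again finite sums of operators from that lemma. Hence $A$ is $100$-reasonable and $\eps$-close, $S$ is invertible, and $\D-\Delta=\kappa S^{-1}(\Delta T-T\Delta)$ obeys the bound in Theorem \ref{second}. Put $z=Sv$. When $\kappa=1$,
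$$\tfrac d{dt}\mathcal E=\ip u{u\times\omega}+\ip{\M v}{\D v}=\ip{(I+K)z}{\Delta z}\le-(1-\eps)\|\nabla v\|_{L^2}^2 .$$

In both cases \eqref{ns} is equivalent to $\partial_tz-\Delta z=S\PP(u\times\omega)$. For $1\le s\le10$, the right-hand side is a bounded quadratic map from $H^s$ to $H^{s-3/2}$. By the usual subcritical theory, $H^{10}$ solutions exist locally and continue as long as they stay bounded in $H^1$.

We take $v_*=\delta z_*$ and $r_*=\delta^2$. Suppose for contradiction that $v\in C([0,T_*];H^{10})$ is a solution with $\|v(0)-v_*\|_{H^{10}}<r_*$. Note that $\|z(0)-\delta z_*\|_{H^{10}}\le2\delta^2$.

\subsection{Separating the scales}

To work \emph{at level $j$} means to replace $z$ by $N^{-j}z(N^{-2j}t,N^{-j}x)$, and likewise $u$ and $v$. Vorticities and forces then acquire factors $N^{-2j}$ and $N^{-3j}$. At level $j$ the field $a_j$ becomes $a$, and $N^j\ip v{a_j}$ becomes $\ip va$. We use the same name for a moment of time at all levels. Define
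\begin{align*}
\mu_{j+1}&=\delta^{-1}\ip z{\tilde b}&&\text{(computed at level $j$)},\\
c_j&=\delta^{-1}N^{-1}\ip va,\qquad d_j=\kappa\delta^{-1}N\ip{u\times\omega}a&&\text{(computed at level $j+1$)}.
\end{align*}
Thus $Tv=\sum c_jb_j$. When $\kappa=1$ we have $(I+K)b_j=\tilde b_j$. So in both cases
$$u=z+Kz+\sum_{j\geq1}\mu_ja_j+(1-\kappa)\sum_{j\geq0}c_jb_j,\qquad\omega=\curl z-\kappa\sum_{j\geq0}c_j\curl b_j .$$
It follows that $z$ solves the true Navier--Stokes equations with a force:
$$\partial_tz-\Delta z=\PP(z\times\curl z)+\sum_{j\geq0}\PP F_j .$$
At level $j$, the force $F_j$ is supported in $\Omega'$ and equals
\begin{equation}\label{force}
F_j=(\mu_ja+\tau\ip v\psi\psi)\times\omega+d_jb+c_j\big[\kappa\tau\ip b\psi\psi\times\omega+(1-\kappa)b\times\omega-\kappa z\times\curl b\big].
\end{equation}
At the same level we have
\begin{equation}\label{muprime}
\delta\mu_{j+1}'=\ip z{\Delta\tilde b}+\ip{z\times\curl z+F_j}{\tilde b}.
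\end{equation}

Write $\G F=\int_0^te^{(t-s)\Delta}\PP F(s)\,ds$ and $\B(f,f')=-\frac12\G\operatorname{div}(f\otimes f'+f'\otimes f)$. Put $L_0=e^{t\Delta}z(0)+\G F_0$, and $L_j=\G F_j$ for $j\ge1$. Then $z=\sum L_j+\B(z,z)$. For $\theta\in\{1,3/2\}$ define, at level $j$,
$$\|f\|_{\theta,j}=\sup_{[0,t]\times\R^3}\big(\rho^\theta|f|+\rho^{\theta+1}|\nabla f|\big),\qquad\rho=\min(1+|x|,N^j).$$

The kernel of $e^{s\Delta}\PP$ away from the origin, and its derivatives, obey the usual Oseen bounds $(|x|+\sqrt s)^{-3-i}$, where $i$ is the order of the derivative. Level $j$ times are at most $N^{2j}$. So the time-integrated kernels of $\B$ and $\nabla\B$ are $O(|x|^{-2})$ and $O(|x|^{-3})$, with an extra factor $N^{2j}|x|^{-2}$ when $|x|>N^j$. We integrate these against $\rho^{-1-\theta}$. For $\nabla\B$, we let the derivative fall on $f\otimes f'$ within distance $\rho/2$ of the point of evaluation. This gives
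\begin{equation}\label{bilinear}
\|\B(f,f')\|_{\theta,j}\lesssim\|f\|_{1,j}\|f'\|_{\theta,j}.
\end{equation}
Similarly, if $F$ is supported in $\Omega'$, then
\begin{equation}\label{oseen}
|\nabla^ie^{s\Delta}\PP F|\le C_*\|F\|_{L^\infty}(1+s^{-1/2})(1+|x|+\sqrt s)^{-3-i}\qquad(i=0,1).
\end{equation}
The constant is absolute if $F$ is supported in $\Omega$, and the term $s^{-1/2}$ can be dropped if $F=b$.

For $j\ge1$, let $f_j\in X$ be the restriction of $\omega$ to $\Omega$ at level $j$, and put $f_0=0$. Define the non-decreasing functions of time
$$n_j=\|L_j\|_{1,j},\qquad n_j^+=\|L_j\|_{3/2,j},\qquad m_j=\sup_{[0,t]}\|f_j\|+\sum_{i\le j}N^{-2(j-i)}n_i .$$
Because $v$ is regular, \eqref{force} and \eqref{oseen} show that
\begin{equation}\label{qual}
m_j=O_v((1+j)N^{-2j}),\qquad n_j^+,\ \mu_j\to0\quad(j\to\infty),
\end{equation}
uniformly on $[0,T_*]$. Let $t_0=0$. For $j\ge1$, let $t_j$ be the first time at which $m_j=N^{-3/4}$, or $\infty$ if there is none.

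We make the bootstrap hypothesis that, on $[0,t]$ and for all $j\ge0$,
\begin{equation}\label{boot}
m_j\le C_1\delta,\qquad n_j^+\le N^{1/4},\qquad-\eta_0\le\mu_{j+1}\le1+\eta,\qquad t\le t_j+N^{4/5-2j}.
\end{equation}
The last inequality is in unscaled time. The hypothesis holds at $t=0$. We shall improve each inequality strictly. By \eqref{qual} and continuity, \eqref{boot} will then hold on all of $[0,T_*]$. Every estimate below also holds with $t$ replaced by an earlier time.

First, $\|\sum_{i\le j}L_i\|_{1,j}\lesssim\delta$. Indeed, at an unscaled point $x$, use $n_i$ for the levels with $N^{-i}\geq|x|$ and for the next level; these give a geometric series. Use $n_i^+$ for the remaining levels; these contribute $O(N^{-1/4})$.

By \eqref{bilinear} there are thus solutions of $Z_j=\sum_{i\le j}L_i+\B(Z_j,Z_j)$ with $\|Z_j\|_{1,j}\lesssim\delta$. With $Z_{-1}=0$, the differences $z^j=Z_j-Z_{j-1}$ obey
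\begin{equation}\label{zj}
\begin{gathered}
z^j=L_j+\B(z^j,z^j)+2\B(Z_{j-1},z^j),\\
\|z^j\|_{1,j}\le2n_j,\qquad\|z^j\|_{3/2,j}\le2n_j^+ .
\end{gathered}
\end{equation}
By \eqref{qual} the $Z_j$ converge uniformly. The limit is $z$, by uniqueness of bounded mild solutions. At level $j$ we therefore have
\begin{equation}\label{others}
\begin{gathered}
|Z_{j-1}|\lesssim\delta/N,\qquad|\nabla Z_{j-1}|\lesssim N^{-2}m_{j-1},\qquad\|z-Z_j\|_{C^1(\Omega')}\le C_*\zeta_j,\\
\text{where}\qquad\zeta_j:=\sum_{i>j}\min(n_i,N^{1/4-(i-j)/2})\lesssim N^{-1/4}.
\end{gathered}
\end{equation}
Since $a$ is a curl, $|c_j|\le C_*m_{j+1}/N$. So $z$, $\nabla z$, $u$ and $\omega$ are bounded by $C_*$ on $\Omega'$ at each level. From \eqref{btilde} and \eqref{muprime} we get
\begin{equation}\label{crude}
\begin{gathered}
|d_j|\le C_*Nm_{j+1},\qquad|\mu_{j+1}|\lesssim\delta^{-1}m_j\log R+o(1),\\
|\mu_{j+1}'|\le C_*N^{-2}(1+|d_j|)\quad\text{at level }j+1 .
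\end{gathered}
\end{equation}

We measure the effect of the smaller scales on level $j$ by
$$E_j=\zeta_j+N^{-1}m_{j+1}+\|d_j\|_{(L^\infty+L^1)([0,t])},$$
where the norm uses level $j$ time. For $j\ge1$, \eqref{force} and \eqref{oseen} give
\begin{equation}\label{nj}
n_j\lesssim\sup\|f_j\|+C_*E_j .
\end{equation}
Now take the curl of $z=Z_{j-1}+z^j+(z-Z_j)$ on $\Omega$. We obtain
\begin{equation}\label{volt}
f_j=k*(\mu_jf_j)+g_j,\qquad g_j=W_j+Q_j+O(\delta m_j/N+C_*E_j),
\end{equation}
where
$$W_j=\curl Z_{j-1}|_\Omega,\qquad Q_j=\curl\big(\B(z^j,z^j)+\tau\G(\ip v\psi\psi\times f_j)\big)\big|_\Omega .$$
Here $\|W_j\|\lesssim N^{-2}m_{j-1}$ and $\|Q_j\|\lesssim m_j^2$. The error $\delta m_j/N$ comes from $\B(Z_{j-1},z^j)$, because $Z_{j-1}\otimes z^j$ and its gradient are $O(\delta m_j/(N\rho))$.

\begin{lemma}[Levels below threshold]\label{below}
If $j\ge1$ and $\mu_j\le1-\eta$ on $[0,t]$, then $m_i\le C_\eta N^{-2-3(i-j)/2}m_{j-1}$ for all $i\ge j$.
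\end{lemma}

\begin{proof}
By continuity in time we may assume that $m_i\le N^{-3/4}$ for all $i\ge j$. Indeed this holds at time zero, and the conclusion improves it. Then \eqref{crude} gives $\mu_i=o(1)$ for $i>j$, and $\mu_i'=o(1)$ at level $i$ for $i\ge j$. Apply Lemma \ref{volterra}(a) to \eqref{volt}, use \eqref{nj}, and absorb the terms that are $o(m_i)$. This gives
$$m_i\le C_\eta N^{-2}m_{i-1}+C_*N\sum_{i'>i}m_{i'}\qquad(i\ge j).$$
The quantity $\mathcal Z=\sup_{i\ge j}N^{3(i-j)/2}m_i$ is finite by \eqref{qual}. It obeys $\mathcal Z\le C_\eta N^{-2}m_{j-1}+C_*N^{-1/2}\mathcal Z$, and the claim follows.
\end{proof}

Put $s_0=\delta N^{-2}$.

\begin{lemma}[The smaller scales are negligible]\label{errors}
For all $j\geq0$ we have
$$|d_j|\le C_*m_{j+1}(1+Nm_{j+1}),\qquad E_j\le C_*N^{-1/5},$$
$$E_j=o(1)(s_0+m_j^2),\qquad n_j^+\le C_*N^{1/5}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{below} and \eqref{crude}, for each $j$ there is a dichotomy:
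\begin{equation}\label{dich}
\sum_{i>j}m_i\le C_*N^{-2}m_j\qquad\text{or}\qquad m_j\ge1/C_* .
\end{equation}
(The first alternative holds if $\mu_{j+1}\le1/2$ on $[0,t]$, and the second holds otherwise.) In either case $\zeta_j+m_{j+1}\le C_*m_j$. So at level $j+1$ we have $|u-\mu_{j+1}a|\le C_*(N^{-1}+m_{j+1})$ on $\Omega$. Since $(a\times\omega)\cdot a=0$, the bound on $d_j$ follows.

Before $t_{j+1}$, this bound gives $|d_j|\le C_*N^{-1/2}$. After $t_{j+1}$ we have $|d_j|\le C_*N$, for a level $j$ time of at most $N^{-6/5}$ by \eqref{boot}. Hence $E_j\le C_*N^{-1/5}$. In the first case of \eqref{dich} we even have $E_j\le C_*N^{-2}m_j$. So $E_j=o(1)(s_0+m_j^2)$ in both cases.

It remains to bound $n_j^+$ for $j\ge1$, as $n_0^+=n_0$. The part of $d_jb$ after $t_{j+1}$ is small in $L^1_t$, and contributes $o(1)$. The rest of $F_j(s)$ is bounded by $C_*m_j(s)$, by \eqref{dich}. So \eqref{oseen} gives
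$$n_j^+\le C_*+C_*\sup_{t'\le t}\int_0^{t'}m_j(s)(1+t'-s)^{-3/4}\,ds .$$
Let $1\le i\le j$. Before $t_i$ we have $\mu_{i+1}=o(1)$. So Lemma \ref{below} shows that the $t_i$ increase, and that $m_j\le N^{-3/4-3(j-i)/2}$ before $t_i$. By \eqref{boot}, the interval $[t_{i-1},t_i]\cap[0,t]$ has level $j$ length at most $N^{4/5+2(j-i+1)}$. It thus contributes $O(N^{-(j-i)})$ to the integral. The interval $[t_j,t]$ contributes $O(N^{1/5})$.
\end{proof}

\subsection{Crossing the threshold}

\begin{proposition}\label{cross}
There is $c_0\gtrsim1$ such that the following hold on $[0,t]$ for all $j\ge0$.
\begin{itemize}
\item[(a)] $m_j\le C_1\delta/2$ and $\mu_{j+1}\ge-\eta_0/2$.
\item[(b)] From the first time at which $\mu_{j+1}=1/2$ onwards, we have at level $j+1$
$$\ell(W_{j+1})\ge c_0s_0,\qquad N^2\mu_{j+1}'\ge1/C_*-C_*|d_j| .$$
\item[(c)] If $j\ge1$, then $\mu_j\le1+o(1)$ and $t\le t_j+O(N^{3/4-2j})$ in unscaled time.
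\end{itemize}
\end{proposition}

\begin{proof}
We induct on $j$. By \eqref{zj} and Lemma \ref{errors}, we have $z^0=\delta e^{t\Delta}z_*+O(\delta^2)$ in $C^1$. The same holds for $z$ on $\Omega$. Hence
\begin{equation}\label{mu1}
\mu_1=\ip{e^{t\Delta}z_*}{b_*}+O(\delta)\ge3t/T_*-O(\delta).
\end{equation}
The case $j=0$ now follows from \eqref{start} and \eqref{muprime}.

Let $j\ge1$. We work at level $j$, drop the index $j$ from $f,g,m,W,Q,\mu$, and write $\sigma=\mu-1$ and $\sigma_-=\max(-\sigma,0)$. Let $t'$ be the first time at which $\sigma=-\eta$. Before $t'$, Lemma \ref{below} gives $m\le C_\eta s_0$, and hence $\mu_{j+1}=o(1)$. So all the claims hold up to $t'$, and we may assume $t'\le t$.

By (b) for $j-1$ and the proof of Lemma \ref{errors}, $\sigma$ increases on $[t',t_j]$, and decreases by at most $o(1)$ afterwards. Thus $|\sigma|\le2\eta$ on $[t',t]$. On this interval we also have $c_0s_0\le\ell(W)\lesssim s_0$.

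\emph{Step 1: reduction to an ODE.} Let $y,\gamma$ be as in Lemma \ref{volterra}(b), and let $Y(t)=\sup_{[0,t]}|y|$. By \eqref{volt} and Lemma \ref{errors}, $\|g\|\lesssim s_0+m^2$. Hence
$$\sup_{[0,t]}\|\gamma\|\lesssim C_\eta s_0+\eta m .$$
Put $M=Y+\Lambda s_0$, where $\Lambda=C_\eta/\eta$ with $C_\eta$ large. Then $Y(t')\le\Lambda s_0$. Lemma \ref{volterra}(b) and \eqref{nj} give, after absorbing small terms,
\begin{equation}\label{mM}
m\lesssim M,\qquad\sup_{[0,t]}(\|\gamma\|+|y'|)\lesssim\eta M .
\end{equation}
The constant in the first bound does not depend on $C_1$. Also $Y\lesssim m$ by the definition of $y$.

Write $o_\eta(1)$ for a quantity that tends to zero with $\eta$, given the ordering of the parameters. We have $|y(t-s)-y(t)|\lesssim M\min(1,\eta s)$, and $r$ is integrable with $\int r\varphi=0$. So Lemma \ref{volterra}(b) gives
$$(\mu f)(t-s)=y(t)\varphi+o_\eta(1)M$$
locally uniformly in $s\ge0$, where $M=M(t)$. We insert this into $L_j$, using \eqref{force}, \eqref{oseen}, \eqref{zj} and $\int_0^\infty e^{s\Delta}\,ds=\Gamma*{}$. This yields
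\begin{equation}\label{slave}
\nabla^iz^j(t-s,x)=y(t)\nabla^iv_\varphi(x)+o_\eta(1)M\qquad(i=0,1),
\end{equation}
locally uniformly in $(s,x)$.

The kernel expressing $\ell(\curl\B(z^j,z^j))$ in terms of $z^j\otimes z^j$ is $O((1+|x|+\sqrt s)^{-5})$, and $|z^j|\lesssim M/\rho$. So the tails in $s$ and $x$ are uniformly small. We also have $\ell(\curl\Gamma*F)=\ip Fh$. Therefore $\ell(Q)=qy^2+o_\eta(1)M^2$, with $q$ as in \eqref{q}. Finally, $\delta M/N\le\sqrt\delta\,(s_0+M^2)$. Since $y'=\ell(\gamma)$, we arrive at
\begin{equation}\label{ode}
y'=\ell(\varphi)\,\sigma\,(y+O(\vartheta M))+\ell(W)+qy^2+O(\vartheta(s_0+M^2))\qquad\text{on }[t',t].
\end{equation}

We analyse \eqref{ode} by the barrier method. We use constants $C_2\ll C_3\ll C_4\ll1/c$, which are chosen after $C_1$ and before $\vartheta$. Let $t^\sharp$ be the first time at which $Y=C_4\sqrt{s_0}$. Up to this time $m\le C_*/N$, so $t_j$ has not been reached and $\sigma$ is increasing.

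\emph{Step 2: an upper barrier.} As long as $\sigma\le-C_3\sqrt{s_0}$, we claim that
$$Y<Y_*:=\max(2\Lambda s_0,\ C_2s_0/|\sigma|).$$
This holds at $t'$, and $Y_*$ is non-decreasing. At a first time of failure we would have $|y|=Y_*$, $M\le2|y|$ and $|y|'\ge0$. But \eqref{ode} gives
$$|y|'\le-\tfrac12\ell(\varphi)|\sigma||y|+O(s_0+y^2)<0,$$
because $|\sigma||y|\ge C_2s_0$ and $|y|/|\sigma|\le C_2/C_3^2+o(1)$. This proves the claim. In particular, $\sigma(t^\sharp)\ge-C_3\sqrt{s_0}$.

\emph{Step 3: a lower barrier.} Consider times before $t^\sharp$ at which $\sigma\ge-N^{-1/2}$. At such times $\sigma_-M\lesssim C_3C_4s_0$, by Step 2. So \eqref{ode} gives
\begin{equation}\label{push}
y'\ge c_0s_0/2\qquad\text{if }(\sigma\le0,\ y\le cM)\text{ or }(\sigma\ge0,\ y\ge cM).
\end{equation}
While $\sigma$ is comparable to $-N^{-1/2}$ we have $M\lesssim C_2s_0N^{1/2}$. So $y\geq cM$ holds at some moment within time $O(C_2N^{1/2})$ of the moment when $\sigma=-N^{-1/2}$. During this wait $\sigma$ moves by at most $C_*N^{-3/2}$, by \eqref{crude}. By \eqref{push}, the inequality $y\ge cM$ then persists up to $t^\sharp$.

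This has two consequences. First, $y(t^\sharp)=+C_4\sqrt{s_0}$. Second, $\sigma$ can be non-negative for a time of at most $C_*N$ before $t^\sharp$.

\emph{Step 4: explosive growth.} We claim that on $[t^\sharp,t]$,
\begin{equation}\label{explode}
y=Y,\qquad y'\ge qy^2/2 .
\end{equation}
By \eqref{ode} and continuity, this persists as long as $\ell(\varphi)\sigma_-\le qy/8$. At $t^\sharp$ the latter holds with $16$ in place of $8$, by Step 2.

While \eqref{explode} holds we have $m\lesssim y$ and $y\ge\sqrt{s_0}$. So Lemma \ref{errors} gives $|d_{j-1}|\le C_*Ny^2$. By (b) for $j-1$,
$$\sigma_-(t)\le\sigma_-(t^\sharp)+C_*N^{-1}\int_{t^\sharp}^ty^2\le\sigma_-(t^\sharp)+C_*N^{-1}y(t).$$
This improves the condition on $\sigma_-$, and so proves \eqref{explode}.

As $y$ is finite up to time $t$, \eqref{explode} implies that $t-s\le2/(qy(s))$ for $t^\sharp\le s\le t$. Taking $s=t_j$, where $y\gtrsim N^{-3/4}$, gives the second part of (c). Taking $s=t^\sharp$ and using Step 3, we see that a time of at most $C_*N$ elapses after $\sigma$ first vanishes. Integrating \eqref{crude} over this time, with the bounds on $d_{j-1}$ from the proof of Lemma \ref{errors}, gives $\sigma\le o(1)$. This completes (c). Note also that $\sigma=o(1)$ on $[t^\sharp,t]$.

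\emph{Step 5: the signal to the next level.} Let $\delta_1=\delta/\log^2R$. While $Y\le\delta_1$, \eqref{crude} and \eqref{mM} give $m\lesssim\delta_1$ and $\mu_{j+1}=O(1/\log R)$. So (a) holds and (b) is vacuous. Once $y\ge\delta_1$, equation \eqref{ode} reads $y'=(q+O(\vartheta))y^2$.

We compare this with \eqref{muprime}. By \eqref{btilde}, \eqref{others} and $|\nabla z^j|\lesssim m\rho^{-2}$,
$$\ip z{\Delta\tilde b}=\ip{\curl z}{\Delta\beta_R}=-\ell(f)+O(m/R)+o(1).$$
As $\tilde b=h$ on $\Omega$, \eqref{force} gives
$$\ip{F_j}{\tilde b}=\mu\ell(f)+\tau\ip v\psi\ip{\psi\times f}h+O(C_*|d_j|)+o(1).$$
By \eqref{slave} and the decay in \eqref{btilde},
$$\ip{z\times\curl z}{\tilde b}=y^2\ip{v_\varphi\times\varphi}h+O(\vartheta y^2).$$
We add these three identities. Since $\sigma=o(1)$ and $1/R\le\vartheta\delta_1$, we find that
$$\delta\mu_{j+1}'=(q+O(\vartheta))y^2+O(C_*|d_j|)=(1+O(\vartheta))y'+O(C_*|d_j|).$$
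This phase lasts a time of at most $C_*$, and $E_j=o(1)$. So integration gives
$$\mu_{j+1}=(1+O(\vartheta))\,y/\delta+O(\vartheta).$$
As $\mu_{j+1}\le1+\eta$, we get $y\le2\delta$. Together with \eqref{mM}, this proves (a) if $C_1$ is large.

Once $\mu_{j+1}$ has reached $1/2$, we have $y\ge\delta/4$. This gives the bound on $\mu_{j+1}'$ in (b). Finally, by \eqref{slave} and \eqref{others},
$$W_{j+1}(x)=N^{-2}(\curl Z_j)(x/N)=N^{-2}\big(y\varphi(0)+O(\vartheta y)\big).$$
Since $\ell(\varphi(0))>0$, the remaining part of (b) follows with $c_0=\ell(\varphi(0))/8$.
\end{proof}

Lemma \ref{errors} and Proposition \ref{cross} strictly improve every inequality in \eqref{boot}. So \eqref{boot} holds on $[0,T_*]$, and in particular $\mu_1(T_*)\le1+\eta$. But \eqref{mu1} gives $\mu_1(T_*)\ge2$. This contradiction proves Theorem \ref{second}. \qed

\end{document}
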